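# Resonantly induced $p$-wave pairing in a stable Bose-Fermi mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phonons of a Bose-Einstein condensate can pair spin-polarised fermions, but the same attraction makes the mixture demix or collapse. For a three-dimensional mixture with contact interactions, $T_c=0.1\,T_F$ has been predicted only well beyond the mean-field stability limit. Inside that limit the estimate is about $10^{-5}\,T_F$. We show that this conflict disappears when the fermion band has two minima. For light bosons, we eliminate the phonons with an error bound that covers retardation, self-energy and vertex corrections. The induced interaction then has a broad resonance in the $p_z$ channel, near which the fermions form a unitary gas with the two minima acting as spin. This gives $T_c=0.167(13)\,T_F$ at resonance and $0.218\,T_F$ on the molecular side, arbitrarily far inside the stability limit. The superfluid has odd parity and is fully gapped.

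---

Fermions immersed in a Bose-Einstein condensate (BEC) attract each other by exchanging phonons [1,2]. If the fermions are spin polarised, the resulting pairs must have odd parity, which makes such mixtures natural candidates for $p$-wave superfluidity. The difficulty is that the attraction also lowers the compressional stiffness of the gas. In mean-field theory, the uniform mixture survives only while a dimensionless coupling $s$, defined below, is smaller than one [3].

Efremov and Viverit found that this restricts the $p$-wave coupling constant to about $0.1$, so that $T_c\sim10^{-5}T_F$ [4]. Kinnunen, Wu and Bruun solved the momentum- and frequency-dependent Eliashberg equations and identified light bosons with heavy fermions as the best choice [5]. Their most favourable mixture reaches $T_c=0.1\,T_F$ at $s\approx2$ or $s\approx5$, depending on the boson repulsion, so the proposal relies on stabilisation by a trap. Other proposals use dipolar condensates [6], mixed dimensions [7] or proximity to the instability [8]. One could also tune to the threshold of the $p$-wave bipolaron [9], but an ordinary $p$-wave resonance is narrow [10] and is prone to decay into trimers [11].

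Here we obtain $T_c>0.1\,T_F$ with $s\ll1$, in a theory controlled by small parameters. We keep spin-polarised fermions and a uniform BEC, and we give the fermion band two minima, or valleys. Using valleys as a pseudospin for odd-parity pairing is a known idea in two-dimensional solids [12,13], and $f$-wave pairing has been predicted for mixtures on a triangular lattice [14]. Phonon exchange is also known to modify $s$-wave scattering strongly [2] and to bind impurities [9]. Our contribution has three parts: a sharp bound that singles out the two-valley geometry, a derivation of a broad phonon-induced $p_z$ resonance, and the resulting critical temperature and stability.

***Model.*** — We take $\hbar=k_B=1$. The fermions have density $n_F$ and move in a species-selective cubic lattice of spacing $d$, with dispersion

$$
\epsilon_{\mathbf k}=2t(2-\cos k_xd-\cos k_yd)+t\,\frac{(\cos k_zd-\cos Kd)^2}{\sin^2Kd}. \tag{1}
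$$

Here $0<Kd<\pi$ and $Kd\neq\pi/2$. The band has two minima, at $\pm\mathbf K=\pm K\hat{\mathbf z}$, each with isotropic mass $m=1/(2td^2)$. The form along $z$ requires next-nearest-neighbour tunnelling of inverted sign. It describes holes in a nearly filled zigzag lattice, and similar double wells have been produced by shaking [15]. We populate the valleys equally, so that $k_F=(3\pi^2n_F)^{1/3}$ and $T_F=k_F^2/2m$.

The bosons have mass $m_B$, density $n_B$ and scattering length $a_B$, with $g_B=4\pi a_B/m_B$. Their Bogoliubov spectrum is $E_q=q\sqrt{q^2+\kappa^2}/2m_B$, where $\kappa^2=16\pi n_Ba_B$. The interspecies coupling is $g=2\pi a_{FB}/m_r$, with $m_r$ the reduced mass of the two atoms. As in Ref. [5], we keep the one-phonon vertex:

$$
H=\sum_{\mathbf k}\epsilon_{\mathbf k}a^\dagger_{\mathbf k}a_{\mathbf k}+H_{\rm ph}+\sum_{\mathbf q\ne0}M_q\,\rho_{\mathbf q}\,(\gamma^\dagger_{\mathbf q}+\gamma_{-\mathbf q}). \tag{2}
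$$

Here $H_{\rm ph}=\sum_{\mathbf q}E_q\gamma^\dagger_{\mathbf q}\gamma_{\mathbf q}$ and $\rho_{\mathbf q}=\sum_jn_je^{-i\mathbf q\cdot\mathbf R_j}$. In a volume $\mathcal V$, the vertex is $M_q^2=E_qU(q)/2\mathcal V$, where

$$
U(q)=U_0\,\frac{\kappa^2}{q^2+\kappa^2}\,e^{-q^2\sigma^2/2},\qquad U_0=\frac{g^2}{g_B}, \tag{3}
$$

and $\sigma$, a fixed fraction of $d$, is the width of a Wannier orbital. The terms omitted from Eq. (2) are small when $|a_{FB}|,a_B\ll\sigma$ and $n_F\ll n_B$.

The relevant dimensionless parameters are

$$
\alpha=\frac{m}{m_B},\qquad G=\frac{mU_0\kappa}{4\pi},\qquad s=N_0U_0, \tag{4}
$$

where $N_0$ is the density of states at the Fermi level. The mean-field stability condition used in Ref. [5] is $s<1$. We work in the regime $\alpha\gg1$ and $k_F\ll\kappa\ll1/d$. Limits are taken in the order $\alpha\to\infty$, $\kappa d\to0$, $k_F/\kappa\to0$, with $G$ of order one.

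***Light-boson theory.*** — For light bosons, sound is faster than the fermions. Migdal's argument for dropping vertex corrections then does not apply, so we do not use Eliashberg theory. Instead, we apply a Lang-Firsov transformation [16], which gives exactly

$$
\tilde H=H_Y+H_{\rm ph}+D+e_0N+\frac{U_0N^2}{2\mathcal V}. \tag{5}
$$

Here $N$ is the fermion number, $e_0$ is the polaron shift, and

$$
H_Y=\sum_{\mathbf k}\epsilon_{\mathbf k}a^\dagger_{\mathbf k}a_{\mathbf k}-\sum_{i<j}U(\mathbf R_i-\mathbf R_j)\,n_in_j . \tag{6}
$$

For $r\gg\sigma$, the potential has the Yukawa form $U(r)=(G\kappa/m)\,e^{-\kappa r}/r$.

All remaining fermion-phonon coupling is contained in $D$. In the Supplemental Material (SM) we prove the operator inequality

$$
\pm D\le2\tau\sqrt{G\kappa d/\alpha}\;N+\delta\,H_{\rm ph},\qquad\delta=O(\alpha^{-3/2}), \tag{7}
$$

where $\tau$ is the sum of the absolute tunnelling amplitudes out of a site. The bound is uniform in the volume. As $\alpha\to\infty$, the free energy per fermion therefore becomes that of $H_Y$ plus the last two terms of Eq. (5), at every temperature. No class of diagrams has been omitted. Related few-particle limits are known in field theory [17].

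The effects of a finite $\alpha$ follow from power counting. The average of $D$ rescales each tunnelling amplitude by a factor $1-O(G\kappa d/\alpha)$. The exchange of a long-wavelength phonon through $D$ adds the interaction $-U(q)\,\omega^2/(E_q^2-\omega^2)$, where $\omega\lesssim v_Fq$ is the energy transfer. This is smaller than $U$ by $(2k_F/\alpha\kappa)^2$. Short-wavelength phonons shift only the band parameters and the position of the resonance found below.

***Qualitative analysis.*** — We first ask how large the odd-parity coupling can be at a given $s$. Consider any inversion-symmetric Fermi surface and any attraction with $0\le U\le U_0$. Let $d\nu$ be the density-of-states measure on the surface, with total weight $N_0$. To first order in $U$, the pairing constant is

$$
\lambda=\max_{\phi\ {\rm odd}}\frac{\iint d\nu\,d\nu'\,\phi(\mathbf k)\,U(\mathbf k-\mathbf k')\,\phi(\mathbf k')}{\int d\nu\,\phi^2}. \tag{8}
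$$

Split $\phi$ into its positive and negative parts. Because $\phi$ is odd, each part has weight $\frac12\int d\nu\,|\phi|$. The cross terms in the numerator are not positive, so the numerator is at most $\frac12U_0(\int d\nu\,|\phi|)^2$. The Cauchy-Schwarz inequality then gives

$$
\lambda\le s/2. \tag{9}
$$

Equality requires three things: $|\phi|$ is constant, $U=U_0$ between points where $\phi$ has the same sign, and $U=0$ between points where it has opposite signs. For continuous $U$, this is impossible on a connected Fermi surface.

With the interaction (3), a sphere gives at most $\lambda=0.104\,s$ [4]. A strongly prolate ellipsoid can reach $\lambda\ge0.234\,s$ (SM). Two pockets with $k_F\ll\kappa\ll K$ saturate Eq. (9), since scattering within a pocket feels the full $U_0$ while scattering between pockets is negligible.

Two pockets have a second advantage. A pair with one fermion in each valley has the relative wave function $\sin(Kz)\,\varphi(r)$. The factor $\sin Kz$ supplies the antisymmetry, so the envelope $\varphi$ feels no centrifugal barrier. Repeated scattering can then make the pairing strong while $s$ stays small.

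***Induced resonance.*** — In the SM we solve the two-body problem of $H_Y$ for $\kappa d\to0$. The first bound state is nondegenerate and transforms like $z$ under the lattice point group, so it is a $p_z$ state. Its envelope at threshold obeys

$$
-\nabla^2\varphi-G\,\frac{e^{-x}}{x}\,\varphi=0,\qquad x=\kappa r. \tag{10}
$$

The first $s$-wave and $p$-wave thresholds of Eq. (10) are $G=1.680$ and $G=9.08$ [18]. The odd-parity pair thus binds at

$$
G_c=1.680 . \tag{11}
$$

Two fermions in the same valley, like two fermions in a parabolic band, need $G=9.08$.

Near $G_c$, the amplitude for scattering between opposite valleys at relative momentum $p\ll\kappa$ is

$$
f(p)=\frac1{-1/a_{\rm ind}+r_ep^2/2-ip},\qquad a_{\rm ind}\simeq\frac{A\,G_c}{\kappa\,(G-G_c)}. \tag{12}
$$

The constant $A$ is positive and of order one, and $r_e=2.12/\kappa$ at threshold [19]. Since $k_Fr_e\ll1$, the resonance is broad. It can be tuned through $a_{FB}$, $a_B$ or $n_B$.

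***Critical temperature.*** — At energies of order $T_F$, only states near $\pm\mathbf K$ matter. They define two fermion species of equal mass. Conservation of quasimomentum conserves the number of each species in two-body collisions. The interaction between the species is given by Eq. (12), and that within a species is suppressed by $(k_F/\kappa)^3$.

These are the defining properties of the resonant spin-$\frac12$ Fermi gas. Its thermodynamics depends on the interaction only through the scattering length, with leading corrections linear in the range [20]. This standard universality is the one many-body input that we use without deriving it. It gives

$$
\frac{T_c}{T_F}=\Theta\!\left(\frac1{k_Fa_{\rm ind}}\right)\left[1+O\!\left(\frac{k_F}\kappa\right)\right], \tag{13}
$$

where $\Theta$ is the transition curve of the BCS-BEC crossover. It includes all pair fluctuations and all screening by the fermions.

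At resonance, the measured value is $\Theta(0)=0.167(13)$ [21]. For $k_F\ll1/a_{\rm ind}\ll\kappa$, the fermions form a dilute gas of bipolarons with mass $2m$ and density $n_F/2$. These condense at $T_c=(\pi/m)[n_F/2\zeta(3/2)]^{2/3}$. Hence

$$
T_c=\begin{cases}0.167(13)\,T_F,&G=G_c,\\[2pt]0.218\,T_F,&k_F\ll1/a_{\rm ind}\ll\kappa.\end{cases} \tag{14}
$$

If $T_F$ is instead defined by a single Fermi sphere of the same mass and total density, as in Ref. [5], the two numbers become $0.105$ and $0.137$.

As a check, for $G\ll1$ the Born approximation gives $a_{\rm ind}=-G/\kappa$. The coupling constant of the spin-$\frac12$ gas is then $2k_F|a_{\rm ind}|/\pi$. With $N_0=mk_F/\pi^2$, this equals $s/2$, as found from Eq. (8).

At distances of order $1/\kappa$, the pair wave function is the two-body solution. The gap function is therefore

$$
\Delta(\mathbf k)\propto\mathcal D(|\mathbf k-\mathbf K|)-\mathcal D(|\mathbf k+\mathbf K|), \tag{15}
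$$

where $\mathcal D$ is the Fourier transform of $U(r)\varphi(r)$. It has the symmetry of the polar $p$-wave state, and its nodal plane $k_z=0$ lies between the pockets.

***Stability.*** — At resonance, Eq. (4) gives

$$
s=\frac{4G_c}{\pi}\,\frac{k_F}\kappa=2.14\,\frac{k_F}\kappa . \tag{16}
$$

The limit in which Eq. (13) becomes exact is thus also the limit $s\to0$.

Because the fermions interact strongly, we also need a criterion beyond mean-field theory. Adding the mean-field energy $g_Bn_B^2/2+gn_Bn_F$ to Eq. (5) gives the free-energy density

$$
\mathcal F=\frac{(g_Bn_B+gn_F)^2}{2g_B}+e_0n_F+\mathcal F_Y(n_F,T), \tag{17}
$$

where $\mathcal F_Y$ belongs to $H_Y$. Up to small corrections estimated in the SM,

$$
\frac{\partial^2\mathcal F}{\partial n_B^2}=g_B,\qquad\det\frac{\partial^2\mathcal F}{\partial n_i\partial n_j}=g_B\,\frac{\partial^2\mathcal F_Y}{\partial n_F^2}. \tag{18}
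$$

The mixture is therefore mechanically stable precisely when the Fermi gas $H_Y$ is. The Hartree approximation, $\partial^2\mathcal F_Y/\partial n_F^2=1/N_0-U_0$, recovers the condition $s<1$.

At resonance and $T=0$, the derivative is instead $\xi/N_0$ with $\xi=0.376(4)$, and the measured compressibility stays positive through the transition [21]. On the molecular side, the bipolarons repel each other with scattering length $0.6\,a_{\rm ind}$ [22]. Both cases in Eq. (14) are thus mechanically stable.

As for other cold gases, this is local stability, since large dense clusters can have lower energy. There is no deeply bound dimer near $G_c$, so any decay towards such clusters needs at least three fermions within a distance $1/\kappa$. In the unitary gas, the fraction of particles in such triplets scales as $(k_F/\kappa)^{2s_3+2}$, with $s_3=1.7727$ [22,23]. Multiplying by the microscopic rate $\kappa^2/m$ gives a loss rate

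$$
\Gamma\lesssim T_F\,(k_F/\kappa)^{3.55}. \tag{19}
$$

This is parametrically slower than equilibration, which occurs at a rate of order $T_F$. The estimate does not include ordinary atomic recombination involving bosons.

To indicate the scales, take the masses of $^7$Li and $^{40}$K, with a band mass three times the atomic one, so that $\alpha\approx17$. For $n_B=2\times10^{14}\,{\rm cm}^{-3}$ and $a_B=2.5$ nm, one has $\kappa=5\,\mu{\rm m}^{-1}$, and Eq. (11) is met at $|a_{FB}|\approx12$ nm. Choosing $k_F=0.3\,\kappa$ gives $s=0.64$, $T_F\approx4.5$ nK and $T_c\approx0.8$ nK. For optical lattice spacings, $\kappa d$ is then of order one, so these numbers are only a guide.

***Conclusions.*** — We have shown that phonon exchange alone can make spin-polarised fermions a $p_z$-wave superfluid at $T_c\approx0.17$–$0.22\,T_F$ in a uniform, mechanically stable, three-dimensional mixture. This ratio is four orders of magnitude above the estimate for a stable mixture with a spherical Fermi surface [4]. It also exceeds the benchmark of Ref. [5] without crossing the instability or relying on Eliashberg theory. Tuning $G$ through $G_c$ realises the BCS-BEC crossover of bipolarons that was suggested there.

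The scheme has two costs. The condition $k_F\ll\kappa\ll1/d$ makes the absolute temperatures low. In addition, the gap has no nodes on the Fermi surface, so the state lacks the protected surface modes of a nodal $p$-wave superfluid. Whether a comparable $T_c$ survives when the two pockets merge remains open.

---

# Supplemental Material

## I. Elimination of the phonons

Let $f_q=M_q/E_q$, so that $f_q^2=U(q)/2\mathcal VE_q$. Define

$$
W=\exp\Big(\sum_jn_j\Lambda_j\Big),\qquad\Lambda_j=\sum_{\mathbf q}f_q\big(e^{-i\mathbf q\cdot\mathbf R_j}\gamma^\dagger_{\mathbf q}-{\rm h.c.}\big). \tag{S.1}
$$

The $\Lambda_j$ commute with each other because $f_q$ is even in $\mathbf q$. The transformation $\tilde H=WHW^\dagger$ sends $\gamma_{\mathbf q}$ to $\gamma_{\mathbf q}-f_q\rho_{\mathbf q}$. It removes the linear coupling and produces

$$
-\frac1{2\mathcal V}\sum_{\mathbf q\neq0}U(q)\rho_{\mathbf q}\rho_{-\mathbf q}=-\sum_{i<j}U(\mathbf R_i-\mathbf R_j)n_in_j+e_0N+\frac{U_0N^2}{2\mathcal V}, \tag{S.2}
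$$

with $e_0=-U(r{=}0)/2$. Each tunnelling term $t_{ij}a_i^\dagger a_j$ acquires a factor $e^{i\Phi_{ij}}$. This yields Eq. (5) with

$$
D=\sum_{i\neq j}t_{ij}a_i^\dagger a_j\big(e^{i\Phi_{ij}}-1\big),\qquad\Phi_{ij}=B_{ij}+B_{ij}^\dagger, \tag{S.3}
$$

where $B_{ij}=i\sum_{\mathbf q}f_q(e^{i\mathbf q\cdot\mathbf R_i}-e^{i\mathbf q\cdot\mathbf R_j})\gamma_{\mathbf q}$.

We need two estimates for a bond $\mathbf R=\mathbf R_i-\mathbf R_j$, where $R\le2d$. First, $U(q)/E_q\le2m_BU_0\kappa^2/q^4$. In a large volume, this gives

$$
S_{\mathbf R}\equiv[B_{ij},B_{ij}^\dagger]=\int\!\frac{d^3q}{(2\pi)^3}\frac{U(q)}{E_q}(1-\cos\mathbf q\cdot\mathbf R)\le2m_BU_0\kappa^2\frac R{8\pi}=\frac{G\kappa R}\alpha. \tag{S.4}
$$

Thus $S_{\mathbf R}\le S\equiv2G\kappa d/\alpha$. The vacuum average of $e^{i\Phi_{ij}}$ is $e^{-S_{\mathbf R}/2}$, which is the rescaling of the tunnelling quoted in the main text.

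Second, we sum $B_{ij}^\dagger B_{ij}$ over all translates of the bond. Write $\mathbf q=\mathbf k+\mathbf Q$, with $\mathbf k$ in the Brillouin zone and $\mathbf Q$ a reciprocal lattice vector. The lattice sum is diagonal in $\mathbf k$. Applying the Cauchy-Schwarz inequality to the sum over $\mathbf Q$ gives $\sum_jB^\dagger_{ij}B_{ij}\le C_{\mathbf R}H_{\rm ph}$, where

$$
C_{\mathbf R}=\frac1{d^3}\sup_{\mathbf k}\sum_{\mathbf Q}\frac{U(q)(1-\cos\mathbf q\cdot\mathbf R)}{E_q^2}\le\frac{8m_B^2U_0\kappa^2}{d}\sup_{\mathbf k}\sum_{\mathbf Q}\frac1{(q^2+\kappa^2)^2}\equiv C. \tag{S.5}
$$

Here we used $1-\cos\mathbf q\cdot\mathbf R\le2q^2d^2$. The sum converges, so $C\propto\alpha^{-2}$ at fixed $m$, $G$, $\kappa$ and $d$.

Now take any state $\psi$ and any $\eta>0$. Since $|e^{i\Phi}-1|\le|\Phi|$,

$$
\big|\langle a_i^\dagger a_j(e^{i\Phi_{ij}}-1)\rangle\big|\le\|a_i\psi\|\,\|\Phi_{ij}a_j\psi\|\le\frac\eta2\langle n_i\rangle+\frac1{2\eta}\langle n_j\Phi_{ij}^2\rangle. \tag{S.6}
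$$

We also have $\Phi_{ij}^2\le4B_{ij}^\dagger B_{ij}+2S$ and $n_j\le1$. Summing over bonds gives

$$
\pm D\le\tau\Big(\frac\eta2+\frac S\eta\Big)N+\frac{2\tau C}\eta H_{\rm ph}. \tag{S.7}
$$

The choice $\eta=\sqrt{2S}$ proves Eq. (7), with $\delta=2\tau C/\eta=O(\alpha^{-3/2})$.

The operator $H_Y+H_{\rm ph}+D$ therefore lies between the two decoupled operators $H_Y\pm\tau\eta N+(1\pm\delta)H_{\rm ph}$. Its free energy lies between theirs. At fixed $T$, the phonon free-energy density vanishes as $\alpha^{-3}$, because the sound velocity is $\alpha\kappa/2m$. This proves the limit stated below Eq. (7).

## II. The two-body problem

At zero total momentum, the relative Hamiltonian is $2\epsilon_{\mathbf k}-U(\mathbf r)$, acting on odd functions. By the Birman-Schwinger principle, its bound states are counted by the eigenvalues larger than one of

$$
Gb\equiv U^{1/2}(2\epsilon)^{-1}U^{1/2}. \tag{S.8}
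$$

The operator $b$ does not depend on $G$. We find its spectrum for $\kappa d\to0$ at fixed $Kd$.

*Green's function.* Near $\pm\mathbf K$, we have $1/2\epsilon_{\mathbf k}=m/|\mathbf k\mp\mathbf K|^2+O(|\mathbf k\mp\mathbf K|^{-1})$. Subtract the two leading singularities, using smooth cutoffs. The remainder has an integrable gradient, so its Fourier transform is $o(1/r)$. Hence

$$
\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac{e^{i\mathbf k\cdot\mathbf r}}{2\epsilon_{\mathbf k}}=\frac m{4\pi r}\big[e^{iKz}+e^{-iKz}+o(1)\big]\qquad(r\gg d). \tag{S.9}
$$

For all $r$, the left side is bounded by a constant times $m/(r+d)$.

*Limit of the kernel.* Set $\mathbf x=\kappa\mathbf r$ and $y(x)=e^{-x}/x$, and regard lattice functions as constant on each cell. Define

$$
b_0(\mathbf x,\mathbf x')=\frac{\sqrt{y(x)y(x')}}{4\pi|\mathbf x-\mathbf x'|},\qquad b_\pm=e^{\pm iKz}\,b_0\,e^{\mp iKz}, \tag{S.10}
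$$

with the phases evaluated at the lattice sites. The kernel $b_0$ is square integrable, and it is the Birman-Schwinger kernel of Eq. (10).

By Eq. (S.9), the kernel of $b-b_+-b_-$ tends to zero pointwise. It is also bounded by a constant times $b_0$. Dominated convergence then shows that $b-b_+-b_-\to0$ in Hilbert-Schmidt norm.

*Spectrum.* On the scale of $\mathbf x$, the phase $e^{2iKz}$ oscillates ever faster and tends weakly to zero. Since $b_0$ is compact, $\|b_+b_-\|\to0$. The nonzero spectrum of $b$ therefore tends to two copies of the spectrum of $b_0$. The eigenfunctions are $e^{\pm iKz}\chi(\mathbf x)$, where $\chi$ is an eigenfunction of $b_0$.

Antisymmetry keeps one combination for each $\chi$. This is $\sin(Kz)\chi$ if $\chi$ is even, and $\cos(Kz)\chi$ if $\chi$ is odd.

The kernel $b_0$ is positive, so its largest eigenvalue is simple, with a positive and spherically symmetric eigenfunction $\chi_0$. That eigenvalue is $1/1.680$ [18]. For small $\kappa d$, the largest eigenvalue of $b$ on odd functions is consequently also simple, with an eigenfunction close to $\sqrt2\sin(Kz)\chi_0$. A simple eigenvalue carries a one-dimensional representation of the point group, and here it must be that of $z$. This establishes Eqs. (10) and (11).

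*Scattering length.* The incoming state for two fermions in opposite valleys is $\psi_0=\sqrt2\sin Kz$. Summing the Born series gives

$$
a_{\rm ind}=-\frac m{4\pi}\langle\psi_0|U^{1/2}(1-Gb)^{-1}U^{1/2}|\psi_0\rangle\;\longrightarrow\;-\frac G{4\pi\kappa}\langle\sqrt y|(1-Gb_0)^{-1}|\sqrt y\rangle. \tag{S.11}
$$

The limit is the $s$-wave scattering length of the Yukawa potential. For small $G$ it equals $-G/\kappa$. Near $G_c$ it has the pole in Eq. (12), with $A=G_c\langle\sqrt y|\chi_0\rangle^2/4\pi$. This constant is nonzero because $\chi_0>0$.

At a relative momentum $p\lesssim\kappa$, measured from the valleys, Eq. (S.9) acquires a factor $e^{ipr}$. The same steps then give the Yukawa amplitude at momentum $p$. Its effective-range expansion is Eq. (12).

*Equal valleys.* At total momentum $2\mathbf K$, the relative kinetic energy is $\epsilon_{\mathbf K+\mathbf k}+\epsilon_{\mathbf K-\mathbf k}$. For $Kd\ne\pi/2$, it vanishes only at $\mathbf k=0$. The same argument now gives a single copy of $b_0$, restricted to odd functions. The first threshold is therefore $G=9.08$, and this channel is far from resonance at $G_c$.

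## III. Corrections to the stability matrix

Equation (18) neglects the dependence of $\mathcal F_Y$ and $e_0$ on $n_B$. Since $G\propto\kappa\propto n_B^{1/2}$, we have $\partial a_{\rm ind}^{-1}/\partial n_B\sim\kappa/n_B$. In the crossover, $\mathcal F_Y$ equals $n_FT_F$ times a function of $1/k_Fa_{\rm ind}$ and $T/T_F$. The second derivatives of $\mathcal F$ therefore change by

$$
\delta\mathcal F_{BB}\sim\frac{n_F\kappa^2}{mn_B^2},\qquad\delta\mathcal F_{BF}\sim\frac{k_F\kappa}{mn_B}. \tag{S.12}
$$

These derivatives remain finite at $T_c$, because the specific-heat exponent of the superfluid transition is negative.

The leading determinant is of order $g_B/mk_F$, with $g_B=\alpha\kappa^2/4mn_B$. Relative to it, the terms containing $\delta\mathcal F_{BB}$ or $\delta\mathcal F_{BF}^2$ are of order $n_F/\alpha n_B$. The cross term $g\,\delta\mathcal F_{BF}$ is of relative order $|a_{FB}|k_F^2/\kappa$.

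The polaron shift $e_0$ changes $\mathcal F_{BF}$ by a fraction of order $|a_{FB}|/\sigma$, and $\mathcal F_{BB}$ by a fraction of order $n_F/\alpha n_B$. All of these corrections are small in the regime considered.

## IV. The prolate Fermi surface

Consider an ellipsoid with semi-axis $k_\parallel=2\kappa$ along $z$ and transverse semi-axes much smaller than $\kappa$, and let $\sigma\to0$. The measure $d\nu$ is uniform in $u=k_z/k_\parallel\in[-1,1]$, and the interaction is $U=U_0/[1+4(u-u')^2]$.

Insert the trial function $\phi=u$ in Eq. (8). Using $\int_{-1}^{1-v}u(u+v)\,du=\frac23-v+\frac16v^3$, we obtain

$$
\frac\lambda s\ge\frac32\int_0^2\frac{\frac23-v+\frac16v^3}{1+4v^2}\,dv=\frac12\arctan4+\frac18-\frac{25}{128}\ln17=0.2345. \tag{S.13}
$$

This is more than twice the optimum for a sphere, and about half of the two-valley value in Eq. (9).
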